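\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Diffusion limits of non-classical transport]{Diffusion Limits of Non-Classical Transport Equations: A Necessary and Sufficient Condition and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
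We determine all path-length distributions and scalings for which the stationary non-classical transport equation has a macroscopic limit with spatial transport. The distribution must lie in the domain of attraction of a stable law, and the limit is then a regular or fractional diffusion equation of order $0<\alpha\le2$. The result holds for every scattering kernel, with vacuum boundaries, and in media with a measurable density. The convergence is strong. For power tails in the whole space we find the exact order of the error in operator norm, for every tail exponent.
\end{abstract}

\maketitle

\section{Introduction}

In clouds, pebble beds and other media with correlated scatterers, the distance that a particle travels between collisions need not be exponentially distributed. Larsen's non-classical transport equation \cite{Lar} allows an arbitrary path-length density $p$. When collisions are frequent, one would like to replace this equation by a macroscopic one. It is then natural to ask for which $p$ this is possible, what the macroscopic equation is, and how large an error it makes.

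For $p$ with finite variance, the diffusion limit was found formally in \cite{Lar} and justified by Frank and Goudon \cite{FG}. The work closest to ours is that of Frank and Sun \cite{FS}. They consider the homogeneous whole space, a scattering kernel bounded away from zero, and a density that equals $d_0s^{-1-\beta}$ for $s>1$, with $\beta>1$. They prove weak-$*$ convergence, without a rate, to a regular or fractional diffusion equation. They leave open the boundary and interface conditions and the form of the limit in heterogeneous media.

More is known for classical kinetic equations with heavy-tailed equilibria or degenerate collision frequencies. Fractional limits go back to \cite{MMM,JKO}, and Mellet \cite{Mel} allowed space-dependent collision operators. Aceves-S\'anchez and Schmeiser \cite{AS} treated zero inflow conditions and discovered that the limit only jumps along segments contained in the domain. Diffusive walls and interfaces are studied in \cite{CMP,KOR}, and convergence rates in \cite{BM,CMT}. For time-dependent isotropic random flights with infinite mean flight time, see \cite{Fac} and its references.

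In this paper we remove the hypotheses of \cite{FS} on $p$ and on the scattering kernel, and obtain a condition that is both necessary and sufficient. It covers infinite mean free paths and slowly varying corrections. We work in a domain with vacuum boundary and with a measurable density of scatterers. As in the heterogeneous models of \cite{CFL,Bit}, path length is measured in optical depth. For this model we answer the question of \cite{FS} on the form of the limit. In the setting of \cite{FS} we also determine the exact rate of convergence.

Our condition is the one in the generalized central limit theorem \cite[Ch.~XVII]{Fel}, and for isotropic scattering in the homogeneous whole space the criterion is essentially that theorem. In general the steps are correlated and the Fourier transform is not available. We use instead a unitary dilation of the free flow and an energy identity, together with Feller's canonical measures and a lower semicontinuity argument in the manner of Mosco \cite{Mos}.

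Section~\ref{sec:main} states the results. Section~\ref{sec:wp} contains the well-posedness and the energy identity. We pass to the limit in Section~\ref{sec:lim}, compute the rates in Section~\ref{sec:rate}, and discuss consequences and remaining questions in Section~\ref{sec:end}.

\section{Main Result}\label{sec:main}

Let $n\ge2$, let $dv$ be the normalized measure on $\Sp$, and write $\Pi g=\av g=\int g\,dv$. The medium occupies a nonempty open set $\Omega\subset\R^n$. Its density $\rho$ is a Borel function on $\R^n$ and its scattering kernel is $\sigma$. Throughout the paper we assume
\begin{equation}\label{A}
\begin{gathered}
\sigma\ge0,\qquad \int_{\Sp}\sigma(v\cdot v')\,dv'=1,\qquad 0<\rho_-\le\rho\le\rho_+<\infty,\\
|B_r(z)\setminus\Omega|\ge c_\Omega r^n\quad\text{for all }z\in\partial\Omega,\ 0<r\le1,
\end{gathered}
\end{equation}
with $c_\Omega>0$. The last condition holds for $\R^n$, for convex sets and for bounded Lipschitz domains. Let $p$ be any probability density on $(0,\infty)$, and put
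\[
F(s)=\int_s^\infty p,\qquad \Sigma_t=p/F,\qquad s_k=\int_0^\infty s^kp(s)\,ds\in(0,\infty].
\]
Let $0<c<1$ be the scattering ratio and $a=1-c$. Let $\theta=\theta(\e)>0$ be any function that tends to $0$ as $\e\to0$. The transport equation is
\begin{equation}\label{eq}
\begin{gathered}
\partial_s\psi_\e+\frac{\e}{\rho(x)}\,v\cdot\nabla_x\psi_\e+\Sigma_t(s)\psi_\e=0,\\
\psi_\e(0,x,v)=\int_0^\infty\!\!\int_{\Sp}\big(\sigma(v\cdot v')-a\theta\big)\Sigma_t(s)\psi_\e(s,x,v')\,dv'ds+\theta Q(x,v),
\end{gathered}
\end{equation}
with no incoming particles on $\partial\Omega$. For $\Omega=\R^n$ and $\rho=1$ it is the equation of \cite{FS}.

We understand \eqref{eq} along characteristics. Let $H=L^2(\Omega\times\Sp,\rho\,dx\,dv)$, with complex inner product $(\cdot,\cdot)$. Functions are extended by zero outside $\Omega$. The optical distance is $\tau(x,y)=\int_{[x,y]}\rho$. Let $x_t=x_t(x,v)$ be the point of the line $x+\R v$ at signed optical distance $t$ from $x$, and let $\ell(x,v)=\inf\{t>0:x_{-t}\notin\Omega\}$. Define
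\[
U_tg(x,v)=\one_{\{t<\ell(x,v)\}}\,g(x_{-t},v),\qquad P_\e=\int_0^\infty p(s)U_{\e s}\,ds,\qquad Kg=\int\sigma(v\cdot v')g(x,v')\,dv'.
\]
Then \eqref{eq} means that $\psi_\e=F(s)\Psi_\e$ and $\Psi_\e(s)=U_{\e s}f_\e$, where
\begin{equation}\label{fix}
f_\e=(K-a\theta\Pi)P_\e f_\e+\theta Q .
\end{equation}
For small $\e$ and $Q\in H$ this equation has a unique solution, denoted by $f_\e=\cS_\e Q$.

Next we describe the limit. For $0<\alpha\le2$ let
\[
Y_\alpha=\{u\in H^{\alpha/2}(\R^n):u=0\text{ a.e. outside }\Omega\}.
\]
Given $\kappa>0$ and $\alpha<2$, define on $Y_\alpha$ the quadratic form
\begin{equation}\label{Bfrac}
\cB(u)=\frac{\kappa(2-\alpha)}2\Bigg[\frac{\alpha}{2|\Sp|}\iint\limits_{[x,y]\subset\Omega}\frac{|u(x)-u(y)|^2\rho(x)\rho(y)}{|x-y|^{n-1}\,\tau(x,y)^{1+\alpha}}\,dx\,dy+\int_\Omega|u|^2\av{\ell^{-\alpha}}\rho\,dx\Bigg].
\end{equation}
For $\alpha=2$ let
\begin{equation}\label{Bloc}
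\cB(u)=\frac{\lambda\kappa}{2n}\int_\Omega\frac{|\nabla u|^2}{\rho}\,dx,\qquad
\lambda=\begin{cases}1+\dfrac{2s_1^2}{s_2}\dfrac{\bar\mu}{1-\bar\mu},&s_2<\infty,\\[4pt] 1,&s_2=\infty.\end{cases}
\end{equation}
Here $\bar\mu=\int(v\cdot v')\sigma(v\cdot v')\,dv'\in(-1,1)$ is the mean scattering cosine. Since $s_1^2\le s_2$, we have $\lambda>0$. A quadratic form and its polarization are denoted by the same letter. The limit problem is
\begin{equation}\label{limit}
u\in Y_\alpha,\qquad \cB(u,\phi)+a(u,\phi)=(\Pi Q,\phi)\quad\text{for all }\phi\in Y_\alpha .
\end{equation}
The relevant property of $p$ is the behaviour at $0$ of
\[
V(\e)=\int_0^\infty\min(1,\e^2s^2)\,p(s)\,ds .
\]

\begin{thm}\label{main}
Assume \eqref{A}. The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $Q\in H$, $\cS_\e Q$ has a weak limit $\cS Q$ as $\e\to0$, and $\cS$ is not a scalar multiple of $\Pi$.
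\item[(ii)] There are $\alpha\in(0,2]$ and $\kappa\in(0,\infty)$ such that $V(r\e)/\theta(\e)\to\kappa r^\alpha$ for every $r>0$.
\end{itemize}
When they hold, $u=\cS Q$ is the unique solution of \eqref{limit}, and:
\begin{itemize}
\item[(a)] $\sup_{0\le s\le s_0}\|\Psi_\e(s)-u\|\to0$ for every $s_0<\infty$. If $s_1<\infty$, then also $\psi_\e\to Fu$ in $L^1(0,\infty;H)$.
\item[(b)] $\cS_\e\to\cS$ in operator norm if $\Omega$ is bounded, and also if $\Omega=\R^n$ and $\rho=1$.
\end{itemize}
\end{thm}

The limits excluded in (i) are those without spatial transport. Condition (ii) says that $V$ is regularly varying of index $\alpha$ and that $\theta\sim V/\kappa$. For $\alpha<2$ the first requirement means that $F$ is regularly varying of index $-\alpha$, and then $V(\e)\sim\frac2{2-\alpha}F(1/\e)$. For $\alpha=2$ it means that $\int_0^rs^2p\,ds$ is slowly varying. Thus $p$ must be in the domain of attraction of an $\alpha$-stable law \cite{Fel,BGT}. Two-sided power bounds do not suffice. For instance, if $p(s)=d_0(2+\sin\ln s)s^{-1-\beta}$ for $s>1$ and $0<\beta<2$, then no choice of $\theta$ gives (i).

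For $\Omega=\R^n$ and $\rho=1$, problem \eqref{limit} reads $D(-\Delta)^{\alpha/2}u+au=\av Q$, where
\[
D=\frac{\kappa\alpha(2-\alpha)}2\int_{\Sp}\!\int_0^\infty\frac{1-\cos(tv_1)}{t^{1+\alpha}}\,dt\,dv\quad(\alpha<2),\qquad D=\frac{\lambda\kappa}{2n}\quad(\alpha=2).
\]
Our second result concerns the distributions of \cite{FS}, now with any positive exponent.

\begin{thm}\label{rates}
Let $\Omega=\R^n$, $\rho=1$, and $p(s)=d_0s^{-1-\beta}$ for $s>1$, where $d_0,\beta>0$. Put $\alpha=\min(\beta,2)$. Take $\theta=\e^\alpha$ if $\beta\ne2$ and $\theta=\e^2|\ln\e|$ if $\beta=2$. Then (ii) holds, and for small $\e$ the operator norm $\|\cS_\e-\cS\|$ is bounded above and below by positive constant multiples of
\[
\begin{cases}
\e^\beta,&0<\beta<1,\\
\e|\ln\e|+|\bar\mu|\,\e\ln^2\e,&\beta=1,\\
\e+|E|\,\e^{2-\beta},&1<\beta<2,\\
1/|\ln\e|,&\beta=2,\\
\e^{\beta-2},&2<\beta<3,\\
\e,&\beta\ge3,
\end{cases}
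\]
where
\[
E=\frac1{2n}\Big(\int_0^1s^2p\,ds-\frac{d_0}{2-\beta}\Big)+\frac{s_1^2\,\bar\mu}{n(1-\bar\mu)} .
\]
The same is true of $\sup_{\|Q\|\le1}\sup_{0\le s\le1}\|\Psi_\e(s)-\cS Q\|$.
\end{thm}

Here $\kappa$ equals $2d_0/(\beta(2-\beta))$, $d_0$ or $s_2$, according as $\beta<2$, $\beta=2$ or $\beta>2$. The orders $\e^\beta$, $\e\ln^2\e$ and $\e^{2-\beta}$ also occur as error bounds in the periodic homogenization of L\'evy-type operators \cite{PSSZ}.

\begin{rmk}
If $\sigma$ is not bounded away from zero, the kernel $\sigma-a\theta$ can change sign, and one may prefer $(1-a\theta)\sigma$. Both theorems hold for that model with the same proofs. The operator $N$ below is replaced by $(1-a\theta)N$, which changes $M$ by $O(\theta)$ in norm.
\end{rmk}

\section{Well-posedness}\label{sec:wp}

In this section we solve \eqref{fix} and derive the identities in which we will pass to the limit. Put $Jg(x,v)=g(x,-v)$, $g^\perp=g-\Pi g$ and $N=K-\Pi$.

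\begin{lem}
$U_t$ is a strongly continuous contraction semigroup on $H$, and $U_t^*=JU_tJ$. The operator $N$ is self-adjoint, $N\Pi=0$, $Nv_i=\bar\mu v_i$, and $\gamma:=\|N\|<1$.
\end{lem}

\begin{proof}
On each line, $x\mapsto x_t$ is a translation of the optical coordinate. Hence $W_tg(x,v)=g(x_{-t},v)$ is a unitary group on $L^2(\R^n\times\Sp,\rho\,dx\,dv)$. It is strongly continuous, as one checks on continuous functions with compact support. We have $U_t=\one_{\{t<\ell\}}W_t$ with $\ell>0$, and reversing segments gives the adjoint.

By the Funk--Hecke formula, $K$ acts on spherical harmonics of degree $k$ by the factor $\int\sigma(v_1)Z_k(v_1)\,dv$. Here $Z_k$ is the zonal polynomial with $Z_k(1)=1$. For $k\ge1$ we have $|Z_k|\le1$, with strict inequality a.e., so each factor has modulus less than $1$. The factors tend to $0$, since $\sigma$ can be approximated in $L^1$ by polynomials.
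\end{proof}

We use Sz.-Nagy's dilation theorem \cite[Thm.~I.8.1]{SzN}. It provides a Hilbert space $\widetilde H\supset H$ and a self-adjoint operator $T$ on $\widetilde H$ such that $U_t$ is the compression of $e^{-itT}$ to $H$ for $t\ge0$, and the spaces $e^{itT}H$, $t\in\R$, span a dense subspace. Set
\[
M=N(I-N)^{-1}\ge-\frac{\gamma}{1+\gamma},
\]
and extend $M$ and $\Pi$ by zero on $H^\perp$. Let $\hat p(k)=\int e^{-iks}p(s)\,ds$ and $R=1-\Re\hat p$. On $\widetilde H$ define
\[
G_\e=\theta^{-1/2}\big(I-\hat p(\e T)\big),\qquad \cE_\e(g)=\theta^{-1}(R(\e T)g,g),\qquad \cF_\e(g)=\cE_\e(g)+(MG_\e g,G_\e g).
\]
The compression of $\hat p(\e T)$ is $P_\e$. Since $|\hat p|\le1$, we have $|1-\hat p|^2\le2R$. Therefore
\begin{equation}\label{coer}
\|G_\e g\|^2=\|G_\e^*g\|^2\le2\cE_\e(g),\qquad \cF_\e(g)\ge\frac{1-\gamma}{1+\gamma}\,\cE_\e(g)\ge0 .
\end{equation}

\begin{thm}\label{wp}
If $a\theta\le1-\gamma$, then \eqref{fix} has a unique solution $f\in H$, and $\|f\|\le\|Q\|/a$. Moreover,
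\begin{gather}
\cE_\e(f)+\theta^{-1}\|f^\perp\|^2\le C\|Q\|^2,\label{apriori}\\
\cF_\e(f)+a\|f\|^2=\Re(Q,f)+O(\theta^{1/2}\|Q\|^2),\label{energy}
\end{gather}
and for every $\phi=\Pi\phi$,
\begin{equation}\label{weak}
\cE_\e(f,\phi)+\tfrac12\big(MG_\e f,(G_\e-G_\e^*)\phi\big)+a(f,\phi)=(Q,\phi)+O\big(\theta^{1/2}\|Q\|(\|\phi\|+\|G_\e\phi\|)\big).
\end{equation}
The constants depend only on $a$ and $\gamma$.
\end{thm}

\begin{proof}
The operator $K-a\theta\Pi=(1-a\theta)\Pi+N$ has norm $1-a\theta$, and $\|P_\e\|\le1$. This gives existence, uniqueness and the first bound.

Let $h=f-P_\e f$. Applying $\Pi$ and $I-\Pi$ to \eqref{fix}, we get
\begin{equation}\label{split}
\Pi h=\theta\,\Pi(Q-aP_\e f),\qquad f^\perp=-Mh+\theta(I-N)^{-1}Q^\perp .
\end{equation}
Insert these in $(h,f)=(\Pi h,\Pi f)+(h,f^\perp)$. Since $\theta\cF_\e(f)=\Re(h,f)+(Mh,h)$, the result is
\[
\cF_\e(f)=\Re(Q-aP_\e f,\Pi f)+O(\|h\|\|Q\|).
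\]
The right-hand side is $O(\|Q\|^2)$. By \eqref{coer}, $\cE_\e(f)\le C\|Q\|^2$ and $\|h\|\le C\theta^{1/2}\|Q\|$. By \eqref{split}, $f^\perp$ satisfies the same bound as $h$. This proves \eqref{apriori} and \eqref{energy}.

For $\phi=\Pi\phi$, the first identity in \eqref{split} gives
\[
(Q-aP_\e f,\phi)=\theta^{-1}(h,\phi)=\cE_\e(f,\phi)+\frac1{2\theta}\big(f,(P_\e-P_\e^*)\phi\big).
\]
The function $(P_\e-P_\e^*)\phi=(I-J)P_\e\phi$ is odd in $v$, so $f$ can be replaced by $f^\perp$ in the last term. The second identity in \eqref{split} now yields \eqref{weak}.
\end{proof}

\section{Passing to the Limit}\label{sec:lim}

We first describe all possible limits along subsequences, with no assumption on $p$. Consider the measures
\[
m_\e(dt)=\theta^{-1}\min(1,t^2)\,\e^{-1}p(t/\e)\,dt
\]
on the compact interval $[0,\infty]$. For any finite measure $m$ on this interval, put $\nu=m/\min(1,t^2)$ on $(0,\infty]$ and
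\begin{align*}
V_m(r)&=r^2m(\{0\})+\int_{(0,\infty]}\min(1,r^2t^2)\,\nu(dt),\\
\Lambda_m(k)&=\tfrac12k^2m(\{0\})+\int_{(0,\infty)}(1-\cos kt)\,\nu(dt)+m(\{\infty\}).
\end{align*}
Let $\cE_m(g)=\|\Lambda_m(T)^{1/2}g\|^2\in[0,\infty]$. The mass of $m$ is $V_m(1)$, and $\Lambda_m(k)\le2V_m(1)(1+k^2)$. For $r>0$ the number $V_m(r)$ is the $m$-integral of a continuous function on $[0,\infty]$. Note also that
\[
V_{m_\e}(r)=V(r\e)/\theta,\qquad\Lambda_{m_\e}(k)=R(\e k)/\theta,\qquad\cE_{m_\e}=\cE_\e .
\]

\begin{lem}\label{meas}
Let $\kappa\ge0$ and $0\le\alpha\le2$. Suppose that $V(r\e)/\theta\to\kappa r^\alpha$ for all $r>0$, possibly along a sequence. Then $m_\e\to m$ weakly, where $m=\kappa\delta_\infty$ if $\alpha=0$ and $m=\kappa\delta_0$ if $\alpha=2$. If $0<\alpha<2$, then $m$ has no atoms and $\nu(dt)=\frac12\kappa\alpha(2-\alpha)t^{-1-\alpha}dt$.
\end{lem}

\begin{proof}
The masses are bounded, and every cluster point satisfies
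\[
\kappa y^{2-\alpha}=y^2V_m(1/y)=m(\{0\})+2\int_0^yt\,\nu((t,\infty])\,dt\qquad(y>0).
\]
Letting $y\to0$ and differentiating in $y$ identifies $m$.
\end{proof}

The next lemma identifies the energy spaces.

\begin{lem}\label{space}
\begin{enumerate}
\item $C_c^\infty(\Omega)$ is dense in $Y_\alpha$ for $0<\alpha\le2$.
\item $D(T)\cap\Pi H=Y_2$, and $iTu=\rho^{-1}v\cdot\nabla u$ on this space.
\item Let $m$ be as in Lemma~\ref{meas}, with $\alpha,\kappa>0$. A function $u\in\Pi H$ has $\cE_m(u)<\infty$ if and only if $u\in Y_\alpha$. On $Y_\alpha$, the quantity $\cE_m(u)+\|u\|^2$ is comparable to $\|u\|^2_{H^{\alpha/2}(\R^n)}$. Finally, $\cE_m=\cB$ if $\alpha<2$, and $\lambda\cE_m=\cB$ if $\alpha=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use two facts from \cite[Thms.~6.2.1, 9.1.3, 10.1.1]{AH}. A function in $H^{\alpha/2}(\R^n)$ has a representative for which every point outside a set of zero $H^{\alpha/2}$-capacity is a Lebesgue point. The function lies in the closure of $C_c^\infty(\Omega)$ if this representative vanishes outside $\Omega$, up to a set of zero capacity. For $u\in Y_\alpha$, assumption \eqref{A} forces the value at each Lebesgue point outside $\Omega$ to be zero.

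For the other two parts, put
\[
e_t(u)=((1-\cos tT)u,u)=\|u\|^2-\Re(U_tu,u),\qquad \Xi_t=\{(x,v):[x_{-t},x]\subset\Omega\}.
\]
Since $W_t$ is unitary,
\begin{equation}\label{et}
2e_t(u)=\int_{\Xi_t}|u-W_tu|^2\rho+\int_{\Xi_t^c}\big(|u|^2+|W_tu|^2\big)\rho\ \ge\ \tfrac12\|u-W_tu\|^2 .
\end{equation}
The complement and the last norm are taken in $\R^n\times\Sp$.

(2) For $\phi\in C_c^\infty(\Omega)$ and small $t>0$, the function $U_t\phi=W_t\phi$ has the same norm as $\phi$. Hence it equals $e^{-itT}\phi$. Integration along lines gives $\phi-W_t\phi=\int_0^tW_r(\rho^{-1}v\cdot\nabla\phi)\,dr$, so $iT\phi=\rho^{-1}v\cdot\nabla\phi$. This extends to $Y_2$ by (1), because $T$ is closed.

Conversely, if $u\in D(T)\cap\Pi H$, then $\|u-W_tu\|\le Ct$ by \eqref{et}. Test this against $v_i\zeta(x)$ with $\zeta\in C_c^\infty(\R^n)$, divide by $t$ and let $t\to0$. We get $|\int u\,\partial_i\zeta\,dx|\le C\|\zeta\|_{L^2}$, so $u\in Y_2$.

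(3) The case $\alpha=2$ follows from (2). For $\alpha<2$ we have $\cE_m(u)=\int e_t(u)\,\nu(dt)$. If $u=\Pi u$, the two terms integrated over $\Xi_t^c$ in \eqref{et} give equal contributions, by the involution $(x,v)\mapsto(x_{-t},-v)$. The substitution $y=x_{-t}$ satisfies
\begin{equation}\label{polar}
t=\tau(x,y),\qquad dt\,dv=|\Sp|^{-1}|x-y|^{1-n}\rho(y)\,dy,
\end{equation}
and turns $\cE_m(u)$ into \eqref{Bfrac}. Applied to the inequality in \eqref{et}, it bounds the Gagliardo seminorm $[u]^2_{H^{\alpha/2}(\R^n)}$ by $C\cE_m(u)$.

Conversely, the first term of \eqref{Bfrac} is at most $C[u]^2_{H^{\alpha/2}(\R^n)}$. For the second, \eqref{A} gives
\[
\av{\ell^{-\alpha}}(x)\le C\operatorname{dist}(x,\Omega^c)^{-\alpha}\le C+C\int_{\Omega^c}|x-y|^{-n-\alpha}dy .
\]
So that term is at most $C\|u\|^2_{H^{\alpha/2}(\R^n)}$.
\end{proof}

Mass of $m_\e$ may escape to $t=\infty$. We control this through the dispersion of free flight.

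\begin{lem}\label{forms}
The operator $T$ has no eigenvalues. Suppose that finite measures $m_j$ converge weakly to $m$, that $f_j\wto u$ in $H$ with $\|f_j^\perp\|\to0$, and that $\cE_{m_j}(f_j)$ is bounded. Then $\cE_m(u)\le\liminf\cE_{m_j}(f_j)$, and for $\chi\in D(T)$,
\[
\cE_{m_j}(\chi)\to\cE_m(\chi),\qquad\cE_{m_j}(f_j,\chi)\to\cE_m(u,\chi).
\]
\end{lem}

\begin{proof}
Let $g\in H$ be bounded, with bounded support. Then $U_tg$ is supported in $\{|x|\ge t/\rho_+-C\}$. At each such $x$ it vanishes outside a set of directions of measure $O(t^{1-n})$. Thus $U_tg\wto0$ and $\|\Pi U_tg\|_{L^\infty}\to0$ as $t\to\infty$, while $\|\Pi U_tg\|_{L^1}$ stays bounded. The same holds for $U_t^*$. The vectors $e^{irT}g$ span a dense subspace, so
\begin{equation}\label{disp}
e^{itT}\chi\wto0,\qquad\|\Pi e^{itT}\chi\|\to0\qquad(|t|\to\infty,\ \chi\in\widetilde H).
\end{equation}
In particular, $T$ has no eigenvalues.

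Put $B_t=(1-\cos tT)/\min(1,t^2)$, $B_0=T^2/2$ and $B_\infty=I$. For $\chi\in D(T)$, the function $t\mapsto\|B_t^{1/2}\chi\|^2$ is continuous on $[0,\infty]$, by the spectral theorem and \eqref{disp}. This gives $\cE_{m_j}(\chi)\to\cE_m(\chi)$. For $\chi\in D(T^2)$, the function $t\mapsto B_t\chi$ is bounded, and $t\mapsto\Pi B_t\chi$ is norm continuous on $[0,\infty]$. Hence
\[
\cE_{m_j}(f_j,\chi)=\Big(f_j,\int\Pi B_t\chi\,m_j(dt)\Big)+o(1)\longrightarrow(u,\Lambda_m(T)\chi).
\]
Take $\chi=\one_{\{|T|\le k_0\}}u$ in the inequality $\cE_{m_j}(f_j)\ge2\Re\cE_{m_j}(f_j,\chi)-\cE_{m_j}(\chi)$. Letting $j\to\infty$ and then $k_0\to\infty$ proves the lower bound. The last limit extends from $D(T^2)$ to $D(T)$ by density, since $\cE_{m_j}(\chi)\le C(\|\chi\|^2+\|T\chi\|^2)$.
\end{proof}

Both directions of Theorem~\ref{main} rest on the following proposition.

\begin{prop}\label{key}
Let $\e_j\to0$, $m_{\e_j}\to m$ weakly, $Q_j\wto Q$, and $f_j=\cS_{\e_j}Q_j\wto u$. Put $\cA_m(g)=\lambda\cE_m(g)+a\|g\|^2$. Then $u=\Pi u$, $\cE_m(u)<\infty$, and
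\begin{equation}\label{limweak}
\cA_m(u,\phi)=(Q,\phi)\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
If $Q_j=Q$ for all $j$, then also
\begin{equation}\label{limen}
\cA_m(u)\le\lambda\cE_m(u)+a\limsup\|f_j\|^2\le\Re(Q,u).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{apriori}, $u=\Pi u$ and Lemma~\ref{forms} applies. Let $\kappa$ be the mass of $m$. Put $b=s_1(\kappa/s_2)^{1/2}$ if $s_2<\infty$, and $b=0$ otherwise. We claim that, along the sequence,
\begin{equation}\label{drift}
\theta^{-1/2}(1-\hat p(\e k))\to ibk\quad\text{locally uniformly in }k.
\end{equation}
If $s_2<\infty$, then $V(\e)\sim s_2\e^2$, so $\e^2/\theta\to\kappa/s_2$ and the claim follows. In this case $m=\kappa\delta_0$ by Lemma~\ref{meas}. If $s_2=\infty$, the Cauchy--Schwarz inequality gives, for every $s_0>0$,
\[
|1-\hat p(\e k)|\le(2+|k|)\int\min(1,\e s)\,p\,ds\le(2+|k|)\big(\e s_0+F(s_0)^{1/2}V(\e)^{1/2}\big).
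\]
Now $\e^2/V(\e)\to0$ and $V(\e)\le C\theta$. Letting $\e\to0$ and then $s_0\to\infty$ proves the claim.

Write $G_j=G_{\e_j}$ and $\cF_j=\cF_{\e_j}$. The left-hand side of \eqref{drift} is bounded by $C(1+|k|)$. Hence $G_j\chi\to ibT\chi$ and $G_j^*\chi\to-ibT\chi$ for $\chi\in D(T)$. The sequence $G_jf_j$ is bounded by \eqref{coer} and \eqref{apriori}, so $G_jf_j\wto ibTu$. Here and below, terms containing $b$ are zero when $b=0$. When $b>0$ we have $m=\kappa\delta_0$ with $\kappa>0$, and so $u\in D(T)$.

Set $\cF(g)=\cE_m(g)+b^2(MTg,Tg)$. By Lemma~\ref{space}(2), $MTg=\frac{\bar\mu}{1-\bar\mu}Tg$ for $g\in D(T)\cap\Pi H$. Hence $\cF=\lambda\cE_m$ on $\Pi H$. Passing to the limit in \eqref{weak} gives \eqref{limweak}.

For $\chi\in D(T)$ we have shown that $\cF_j(f_j,\chi)\to\cF(u,\chi)$ and $\cF_j(\chi)\to\cF(\chi)$. Since $\cF_j(f_j-\chi)\ge0$ by \eqref{coer},
\[
\liminf\cF_j(f_j)\ge2\Re\cF(u,\chi)-\cF(\chi).
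\]
Take $\chi=\one_{\{|T|\le k_0\}}u$ and let $k_0\to\infty$. This gives $\liminf\cF_j(f_j)\ge\lambda\cE_m(u)$, and \eqref{energy} implies \eqref{limen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The whole-space case of (b) is proved in Section~\ref{sec:rate}. We prove the remaining assertions here.

\medskip\noindent\emph{Sufficiency and part (a).}
Assume (ii), so that $m_\e\to m$ as in Lemma~\ref{meas}. If $\alpha<2$, then $s_2=\infty$ and $\lambda=1$. By Proposition~\ref{key} and Lemma~\ref{space}, every weak cluster point $u$ of $f_\e$ solves \eqref{limit}. That problem has a unique solution by the Lax--Milgram theorem, so $f_\e\wto u$.

Testing \eqref{limit} with $u$ gives $\cA_m(u)=(Q,u)$. Then \eqref{limen} gives $\limsup\|f_\e\|\le\|u\|$, so $f_\e\to u$ strongly. Part (a) follows from
\begin{equation}\label{Psi}
\|\Psi_\e(s)-u\|\le\|f_\e-u\|+\|U_{\e s}u-u\|
\end{equation}
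and dominated convergence, since $\int F=s_1$. The operator $\cS$ is nonzero and its range lies in $Y_\alpha\ne\Pi H$. Hence it is not a multiple of $\Pi$.

\medskip\noindent\emph{Part (b) for bounded $\Omega$.}
Since $m(\{\infty\})=0$, we have $R(\e)/V(\e)\to\Lambda_m(1)/\kappa>0$. Moreover, $R$ is continuous, is positive away from $0$, and tends to $1$ at infinity. Therefore
\begin{equation}\label{RV}
R(k)\ge c_0V(|k|)\qquad\text{for all }k,
\end{equation}
with some $c_0>0$. Let $\e_j\to0$, $\|Q_j\|\le1$, $Q_j\wto Q$, and $u_j=\Pi\cS_{\e_j}Q_j$. By \eqref{apriori}, \eqref{RV} and the monotonicity of $V$,
\[
\limsup_j\|\one_{\{|T|>k_0\}}u_j\|^2\le Ck_0^{-\alpha}.
\]
Using \eqref{polar} and \eqref{et}, we obtain for all $\delta,k_0>0$
\[
\limsup_j\delta^{-n}\!\!\iint\limits_{|x-y|<\delta/\rho_+}\!\!|u_j(x)-u_j(y)|^2\,dx\,dy\le C\limsup_j\sup_{t\le\delta}e_t(u_j)\le C(\delta^2k_0^2+k_0^{-\alpha}).
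\]
Choose $k_0=\delta^{-1/2}$. Then for small $\delta$ and large $j$, the function $u_j$ is close in $L^2$ to its moving average over balls of radius $\delta/\rho_+$. For fixed $\delta$ these averages are relatively compact, because $\Omega$ is bounded. Hence $(u_j)$ is relatively compact.

By \eqref{apriori} and Proposition~\ref{key}, it follows that $\cS_{\e_j}Q_j\to\cS Q$ strongly. Also $\cS Q_j\to\cS Q$, since $Y_\alpha$ embeds compactly in $L^2$. As the sequences were arbitrary, $\|\cS_\e-\cS\|\to0$.

\medskip\noindent\emph{Necessity.}
Assume (i).

\emph{Step 1: the masses of $m_\e$ are bounded as $\e\to0$.}
Otherwise, along a sequence the masses $\kappa_j$ tend to infinity and $m_{\e_j}/\kappa_j$ converges to a probability measure $m$. By \eqref{apriori} and Lemma~\ref{forms}, $\cE_m(\cS Q)=0$ for every $Q$. The function $\Lambda_m$ has at most countably many zeros, and $T$ has no eigenvalues. Thus $\cS=0$, contrary to (i).

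\emph{Step 2: $\cS$ determines $\cE_m$ on test functions.}
Let $m$ be any cluster point of $m_\e$ and let $\phi\in C_c^\infty(\Omega)$. We claim that
\begin{equation}\label{dual}
\cA_m(\phi)=\sup_{Q\in H}\Re\big[2(Q,\phi)-(Q,\cS Q)\big].
\end{equation}
With $u=\cS Q$, \eqref{limweak} and \eqref{limen} bound the expression under the supremum by $2\Re\cA_m(u,\phi)-\cA_m(u)\le\cA_m(\phi)$. For the reverse inequality, \eqref{limen} gives
\[
\cA_m^*(Q):=\sup_{g\in H}\big[2\Re(Q,g)-\cA_m(g)\big]\ge\Re(Q,\cS Q).
\]
The form $\cA_m$ is convex and lower semicontinuous on $H$, so $\cA_m(\phi)=\sup_Q[2\Re(Q,\phi)-\cA_m^*(Q)]$. This proves \eqref{dual}.

\emph{Step 3: $\cS$ determines $V_m(r)$ for large $r$.}
Fix a ball $B\subset\Omega$ of radius $r_0$, and put $t_0=\rho_-r_0$. Let $\mathcal J$ be the restriction to $B\times B$ of the image of $\rho\,dx\,dv\,\nu(dt)$, $0<t<\infty$, under the map $(x,v,t)\mapsto(x,x_{-t})$. This measure is locally finite off the diagonal and does not charge the diagonal. For real $\phi_1,\phi_2\in C_c^\infty(B)$ with disjoint supports,
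\[
\cE_m(\phi_1,\phi_2)=-\int_{(0,\infty)}(U_t\phi_1,\phi_2)\,\nu(dt)=-\iint\phi_2(x)\phi_1(y)\,\mathcal J(dx,dy).
\]
By Step 2, $\cS$ therefore determines $\mathcal J$. The image of $\mathcal J$ under $\tau$ is $\omega(t)\nu(dt)$, where
\[
\omega(t)=\iint\one_B(x)\one_B(x_{-t})\rho\,dx\,dv
\]
is independent of $m$ and is positive for $t<t_0$. So $\nu$ is determined on $(0,t_0)$.

If the support of $\phi\in C_c^\infty(B)$ has diameter less than $t_0/\rho_+$, then $e_t(\phi)=\|\phi\|^2$ for $t\ge t_0$. Hence
\[
\cE_m(\phi)-\int_{(0,t_0)}e_t(\phi)\,\nu(dt)=\tfrac12m(\{0\})\|T\phi\|^2+\nu([t_0,\infty])\|\phi\|^2 .
\]
Two such functions with different ratios $\|T\phi\|/\|\phi\|$ determine $m(\{0\})$ and $\nu([t_0,\infty])$. These data determine $V_m(r)$ for $r\ge1/t_0$.

\emph{Step 4: conclusion.}
By Steps 1 and 3, $V(r\e)/\theta(\e)$ has a finite limit $g(r)$ for each $r\ge1/t_0$. If $g$ vanishes somewhere, then $m=0$, and \eqref{limweak} gives $\cS=\Pi/a$. So $g>0$. For any $r>0$ and large $r'$ we then have $V(r\e)/V(\e)\to g(rr')/g(r')$. This limit is multiplicative and monotone in $r$, so it equals $r^\alpha$. Since $V$ is nondecreasing and $V(\e)/\e^2$ is nonincreasing, $0\le\alpha\le2$. Thus $V(r\e)/\theta\to\kappa r^\alpha$ for all $r>0$, with $\kappa=g(r')r'^{-\alpha}>0$. If $\alpha=0$, then $m=\kappa\delta_\infty$ and \eqref{limweak} gives $\cS=\Pi/(a+\kappa)$, which is excluded. This proves (ii).
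\end{proof}

\begin{rmk}
For $\Omega=\R^n$ and $\rho=1$, a single source suffices in (i). Suppose that $\cS_\e Q\wto u$ for one $Q$, and that $u$ is not a multiple of $\Pi Q$. Step 1 still applies. For each cluster point $m$, \eqref{limweak} reads
\[
\big(a+\lambda\bar\Lambda_m(|\xi|)\big)\hat u=\widehat{\Pi Q},\qquad\bar\Lambda_m(r)=\av{\Lambda_m(rv_1)}.
\]
In particular $m\ne0$. The functions $\bar\Lambda_m$ are continuous and positive on $(0,\infty)$. They all agree on the set of positive radii of the essential support of $\hat u$, which has positive measure. Since $\av{\cos tv_1}\to0$ as $t\to\infty$, the number $\bar\Lambda_m(r)$ depends continuously on $m$. Hence $\av{R(r\e v_1)}/\theta$ has a positive limit for $r$ in a set of positive measure. By the characterization theorem for regular variation \cite[Thm.~1.4.1]{BGT}, it has one for every $r>0$. So $\bar\Lambda_m$ is independent of $m$, and (i) follows from \eqref{limweak}.
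\end{rmk}

\section{Rate of Convergence}\label{sec:rate}

In this section $\Omega=\R^n$, $\rho=1$, and (ii) holds. After a Fourier transform in $x$, the operators $\cS_\e$ and $\cS$ act by multipliers $\cS_\e(\xi)$ and $\cS(\xi)=(a+D|\xi|^\alpha)^{-1}\Pi$ on $L^2(\Sp)$. These are norm continuous in $\xi$, so
\[
\|\cS_\e-\cS\|=\sup_\xi\|\cS_\e(\xi)-\cS(\xi)\|.
\]
For fixed $\xi$ put $w(v)=1-\hat p(\e v\cdot\xi)$, so that $P_\e$ is multiplication by $1-w$. Define
\[
\Gamma=\big(I-N(1-w)\big)^{-1},\qquad y=\Gamma1=1-\Gamma Nw,\qquad\bar R=\av w,\qquad L=\av{wy}=\bar R-\av{w\,\Gamma Nw}.
\]
By symmetry $\bar R=\av{R(\e v\cdot\xi)}$, and therefore $\|w\|^2\le2\bar R$. We also have $\|\Gamma\|\le(1-\gamma)^{-1}$, $\Pi\Gamma=\Pi$ and $\Gamma=(I-N)^{-1}+O(\|w\|_\infty)$.

\begin{lem}\label{fibre}
We have $\Re L\ge c_1\bar R$, with $c_1>0$ depending only on $\gamma$. Moreover,
\[
\Big|\,\|\cS_\e(\xi)-\cS(\xi)\|-\Delta_2\Big|\le C\Delta_1,
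\]
where
\[
\Delta_1=\theta+\frac{\theta\|w\|}{\theta+\bar R},\qquad\Delta_2=\Big|\frac1{a+L/\theta}-\frac1{a+D|\xi|^\alpha}\Big|.
\]
\end{lem}

\begin{proof}
Let $h=wy$ and $e=\Re(h,y)=\av{(\Re w)|y|^2}$. Then $\|h\|^2\le2e$. The equation for $y$ gives $y=1-Mh$. Hence
\[
\Re L=e+(Mh,h)\ge\tfrac{1-\gamma}{1+\gamma}\,e,\qquad\bar R\le2e+4\|Mh\|^2\le Ce .
\]
This proves the first claim. Next, write $z=\av{(1-w)f}$ in \eqref{fix}. Solving for $f$ and then for $z$, we find
\begin{equation}\label{explicit}
\cS_\e(\xi)Q=(1-a\theta)zy+\theta\Gamma Q,\qquad z=\theta\,\frac{\av Q-\av{w\Gamma Q}}{a\theta+(1-a\theta)L}.
\end{equation}
Since $\|y-1\|\le C\|w\|$, it follows that $\|\cS_\e(\xi)-(a+L/\theta)^{-1}\Pi\|\le C\Delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) in the whole space]
We have $\Delta_1\le C\theta^{1/2}$. Since $m(\{\infty\})=0$, the functions $\Lambda_{m_\e}$ converge to $\Lambda_m$ locally uniformly. Together with \eqref{drift} and $\Gamma N\to M$, this gives
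\[
\frac L\theta\to\av{\Lambda_m(v\cdot\xi)}+\frac{b^2\bar\mu}{n(1-\bar\mu)}|\xi|^2=D|\xi|^\alpha
\]
locally uniformly in $\xi$. For $|\xi|\ge k_0$, \eqref{RV} and Lemma~\ref{fibre} bound $\Re L/\theta$ below by a positive multiple of $V(\e k_0)/\theta$. Thus $\limsup_{\e\to0}\sup_\xi\Delta_2\le Ck_0^{-\alpha}$ for every $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rates}]
Condition (ii) follows by computing $V$. Put $r=\e|\xi|$. For $r\ge1/2$, $\bar R$ is bounded below and $\Delta_1+\Delta_2\le C\theta$. So we may assume $r\le1/2$.

\medskip\noindent\emph{Expansions.}
Split the integrals at $s=1$ and substitute $t=|k|s$ in the tail. For $|k|\le1/2$ this gives
\[
R(k)=\begin{cases}
A_\beta|k|^\beta+\frac12\big(\int_0^1s^2p\,ds-\frac{d_0}{2-\beta}\big)k^2+O(k^4),&\beta<2,\\
\frac12d_0k^2\ln(1/|k|)+A_2k^2+O(k^4),&\beta=2,\\
\frac12s_2k^2-A_\beta|k|^\beta+O(k^4),&2<\beta<3,\\
\frac12s_2k^2+O(|k|^3),&\beta\ge3.
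\end{cases}
\]
Here $A_2$ is a constant, and
\[
A_\beta=d_0\int_0^\infty\frac{1-\cos t}{t^{1+\beta}}\,dt\quad(\beta<2),\qquad A_\beta=d_0\int_0^\infty\frac{\cos t-1+t^2/2}{t^{1+\beta}}\,dt>0\quad(2<\beta<3).
\]
In the same way, uniformly in $v$,
\begin{equation}\label{wexp}
w=\begin{cases}
O(r^\beta),&\beta<1,\\
id_0|\ln r|\,\e v\cdot\xi+O(r),&\beta=1,\\
is_1\e v\cdot\xi+O(r^\alpha),&\beta>1,\ \beta\ne2,\\
is_1\e v\cdot\xi+O(r^2|\ln r|),&\beta=2.
\end{cases}
\end{equation}
Thus $\bar R\asymp r^\alpha$, except that $\bar R\asymp r^2|\ln r|$ when $\beta=2$. Now use $\Gamma N=M+O(\|w\|_\infty)$ and $Mv_i=\frac{\bar\mu}{1-\bar\mu}v_i$. We obtain
\begin{equation}\label{Lexp}
L=\begin{cases}
Dr^\beta+O(r^{2\beta}),&\beta<1,\\
Dr+\frac{d_0^2\bar\mu}{n(1-\bar\mu)}r^2\ln^2r+O(r^2|\ln r|),&\beta=1,\\
Dr^\beta+Er^2+O(r^{1+\beta}),&1<\beta<2,\\
Dr^2|\ln r|+E'r^2+O(r^3|\ln r|),&\beta=2,\\
Dr^2-A_\beta\av{|v_1|^\beta}r^\beta+O(r^3),&2<\beta<3,\\
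Dr^2+O(r^3),&\beta\ge3,
\end{cases}
\end{equation}
where $E'$ is a constant.

\medskip\noindent\emph{Upper bounds.}
For $\beta\ne2$, let $\delta_\e$ be $\e^\beta$, $\e|\ln\e|$ or $\e$, according as $\beta<1$, $\beta=1$ or $\beta>1$. Then \eqref{wexp} gives $\Delta_1\le C\delta_\e$. For $\beta=2$ we use $\Delta_1\le C\theta^{1/2}$. In all cases,
\[
\Delta_2\le\frac{C\,\big|L/\theta-D|\xi|^\alpha\big|}{(1+\bar R/\theta)(1+|\xi|^\alpha)} .
\]
If $\beta\ne2$, a correction $r^q$ in \eqref{Lexp} with $\alpha\le q\le2\alpha$ contributes at most
\[
C\e^{q-\alpha}|\xi|^q(1+|\xi|^\alpha)^{-2}\le C\e^{q-\alpha}.
\]
If $\beta=1$, a correction $r^2|\ln r|^j$ contributes at most $C\e|\ln r|^j\min(1,r/\e)^2\le C\e|\ln\e|^j$.

If $\beta=2$, the numerator is at most $C|\xi|^2(1+|\ln|\xi||)/|\ln\e|$. For $1\le|\xi|\le1/(2\e)$ we have
\[
|\ln\e|=|\ln r|+\ln|\xi|\le C|\ln r|(1+\ln|\xi|),
\]
and so $\bar R/\theta\ge C^{-1}|\xi|^2/(1+\ln|\xi|)$. Hence $\Delta_2\le C/|\ln\e|$. This proves all the upper bounds.

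\medskip\noindent\emph{Lower bounds.}
We first show that the error is at least a multiple of $\delta_\e$ when $\beta\ne2$. If $\beta<1$, take $\xi=0$ and $Q=v_1$. Then $\cS(0)Q=0$ and $\cS_\e(0)Q=\theta v_1/(1-\bar\mu)$. If $\beta\ge1$, take $|\xi|=1$ and $Q=v\cdot\xi$. Again $\cS(\xi)Q=0$, while $\Gamma Q\to Q/(1-\bar\mu)$. By \eqref{wexp} and \eqref{explicit},
\[
|\av{\cS_\e(\xi)Q}|=(1-a\theta)|z|\asymp|\av{w\Gamma Q}|\asymp\delta_\e .
\]

The stated order exceeds $\delta_\e$ in three cases: $\beta=1$ with $\bar\mu\ne0$; $1<\beta<2$ with $E\ne0$; and $2<\beta<3$. In each of them, \eqref{Lexp} at $|\xi|=1$ shows that $\Delta_2$ has exactly the stated order, and $\Delta_1=o(\Delta_2)$. For $\beta=2$, fix $\xi\ne0$ with $D\ln|\xi|\ne E'$. Then $\Delta_2\asymp1/|\ln\e|$ and again $\Delta_1=o(\Delta_2)$. Lemma~\ref{fibre} gives the lower bound in these four cases.

Finally, $\|u\|_{H^\alpha}\le C\|Q\|$, so $\|U_{\e s}u-u\|\le C\e^{\min(1,\alpha)}\|Q\|$ for $s\le1$. The statement about $\Psi_\e$ follows from \eqref{Psi} and $\Psi_\e(0)=f_\e$.
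\end{proof}

\section{Concluding Remarks and Future Work}\label{sec:end}

Problem \eqref{limit} contains the boundary and interface conditions. For $\alpha=2$ it is the Dirichlet problem
\[
-\frac{\lambda\kappa}{2n}\nabla\cdot(\rho^{-1}\nabla u)+a\rho u=\rho\av Q,\qquad u\in H_0^1(\Omega).
\]
Thus $u$ and the normal component of $\rho^{-1}\nabla u$ are continuous across a smooth interface. For $\alpha<2$, two points interact through the optical depth of the segment that joins them, and escape through the boundary appears as the absorption term in \eqref{Bfrac}. For $\rho=1$ this is, up to a constant, the operator found in \cite{AS} for a different kinetic model. In all cases the scattering kernel enters the limit only when $s_2<\infty$.

The path-length density of the two-dimensional periodic Lorentz gas satisfies $p(s)\sim d_0s^{-3}$, but it is not an exact power. It is discussed in \cite[Sec.~5]{FS} but lies outside the hypothesis of the theorem there. It satisfies (ii) with $\theta=\e^2|\ln\e|$, $\alpha=2$ and $\kappa=d_0$. So Theorem~\ref{main} applies to \eqref{eq} with this density and gives $D=d_0/(2n)$.

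Several questions are not settled here. Our heterogeneous media have a single path-length law in optical depth, and we do not treat interfaces between materials with different laws. The rates in Theorem~\ref{rates} are proved only in the homogeneous whole space. In a bounded domain we obtain convergence in operator norm but no rate. We also do not treat the full periodic Lorentz gas equation, in which successive path lengths are correlated through the impact parameter.

\end{document}
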